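\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\eps}{\varepsilon}

\title{Irrational exponents and undecidability for the edge-Ramsey threshold in randomly perturbed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph is $(H_1,H_2)$-Ramsey if every red/blue colouring of its edges contains a red $H_1$ or a blue $H_2$. In 2006, Krivelevich, Sudakov and Tetali asked how many random edges are needed to make a dense graph $(H_1,H_2)$-Ramsey. Two neighbouring problems now have general answers: the Kohayakawa--Kreuter formula gives the threshold in $G(n,p)$, and Calbet, Falgas-Ravry and Hyde recently found a formula for vertex colourings of randomly perturbed graphs. Both formulas give a rational power of $n$. Calbet, Falgas-Ravry and Hyde proposed the perturbed edge problem, in full generality, as the next goal.

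We show that this problem has no answer of the same kind, even when $H_1=H_2$. For every polynomial-time computable irrational $\alpha\in(0,1/10)$, such as $\pi/100$, we construct a graph $H$ whose perturbed $(H,H)$-Ramsey threshold is $n^{-\alpha+o(1)}$ at every density $d\le 1/2$. Moreover, it is undecidable whether a given graph has this threshold. Our graphs are two edges away from being bipartite, which is best possible. Asymmetric versions of both results hold at every density $d\in(0,1)$.
\end{abstract}

\section{Introduction}

For graphs $G$, $H_1$ and $H_2$, we write $G\to(H_1,H_2)$, and call $G$ \emph{$(H_1,H_2)$-Ramsey}, if no red/blue colouring of the edges of $G$ avoids both a red copy of $H_1$ and a blue copy of $H_2$. The point at which the binomial random graph $G(n,p)$ acquires this property is governed by two densities. For a graph $H$ containing a cycle, and for graphs with $m_2(H_1)\ge m_2(H_2)>1$, they are
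\[
m_2(H):=\max_{S\subseteq H,\ v(S)\ge3}\frac{e(S)-1}{v(S)-2},
\qquad
m_2(H_1,H_2):=\max_{S\subseteq H_1,\ e(S)\ge1}\frac{e(S)}{v(S)-2+1/m_2(H_2)}.
\]
The case $H_1=H_2$ of the next theorem is due to R\"odl and Ruci\'nski~\cite{rr}. The general case was conjectured by Kohayakawa and Kreuter~\cite{kk}. Mousset, Nenadov and Samotij~\cite{mns} proved the upper bound, and Christoph, Martinsson, Steiner and Wigderson~\cite{cmsw}, building on~\cite{bhh,ksw}, completed the lower bound.

\begin{theorem}[\cite{bhh,cmsw,ksw,mns,rr}]\label{thm:kk}
If $m_2(H_1)\ge m_2(H_2)>1$, then $n^{-1/m_2(H_1,H_2)}$ is a threshold for the event $G(n,p)\to(H_1,H_2)$.
\end{theorem}

We are concerned with the same property in the \emph{randomly perturbed} model of Bohman, Frieze and Martin~\cite{bfm}, where the host is the union of $G(n,p)$ and an arbitrary dense graph. The \emph{density} of an $n$-vertex graph $G$ is $e(G)/\binom n2$, and an event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$.

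\begin{definition}
Let $d\in(0,1)$. The \emph{1-statement} holds at $p=p(n)$ if $G_n\cup G(n,p)\to(H_1,H_2)$ w.h.p.\ for every sequence of $n$-vertex graphs $G_n$ of density at least $d$. The \emph{0-statement} holds at $p$ if $G_n\cup G(n,p)\not\to(H_1,H_2)$ w.h.p.\ for some such sequence. The threshold separating the two is denoted by $p(n;H_1,H_2,d)$. More precisely, we write
\begin{enumerate}[(i)]
\item $p(n;H_1,H_2,d)=O(n^{-\alpha})$ if the 1-statement holds whenever $p=\omega(n^{-\alpha})$;
\item $p(n;H_1,H_2,d)=n^{-\alpha}$ if in addition the 0-statement holds whenever $p=o(n^{-\alpha})$;
\item $p(n;H_1,H_2,d)=n^{-\alpha+o(1)}$ if at $p=n^{-\beta}$ the 1-statement holds for every $\beta\in(0,\alpha)$ and the 0-statement holds for every $\beta>\alpha$.
\end{enumerate}
\end{definition}

Krivelevich, Sudakov and Tetali~\cite{kst} showed that $p(n;K_t,K_3,d)=n^{-2/(t-1)}$ for $t\ge3$ and $d\le1/2$, and asked what happens for other pairs of graphs. Das and Treglown~\cite{dt} treated pairs of cycles and most pairs of cliques. Independent work of Powierski~\cite{pow} covered several diagonal cases and supplied the lower bound for $(K_4,K_4)$. Heath and McGinnis~\cite{hm} handled further families, and removed an error term from the result of~\cite{dt} for large cliques, which now reads as follows.

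\begin{theorem}[Das and Treglown~\cite{dt}; Heath and McGinnis~\cite{hm}]\label{thm:dt}
If $k\ge2$, $\frac{k-2}{k-1}<d\le\frac{k-1}{k}$ and $t\ge s\ge 2k+1$, then $p(n;K_t,K_s,d)=n^{-1/m_2(K_t,K_{\lceil s/k\rceil})}$.
\end{theorem}

For colourings of vertices the problem has been settled for all graphs. Extending work of Das, Morris and Treglown~\cite{dmt}, Calbet, Falgas-Ravry and Hyde~\cite{cfh} expressed the exponent of the perturbed vertex-Ramsey threshold through finitely many maxima and minima of subgraph densities. In their concluding remarks they suggest that Theorem~\ref{thm:kk} opens the way to a general solution of the edge problem too.

\subsection{Contributions of this paper}

In every result above, the exponent is a rational number which can be computed from the graphs. We show that the general edge problem has no solution of this form. The obstruction is already present for $H_1=H_2$ and arbitrarily small $d$.

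Call a real number \emph{efficient} if a rational approximation with error at most $2^{-j}$ can be computed in time polynomial in $j$. All real algebraic numbers are efficient, as are the rational multiples of $\pi$.

\begin{theorem}\label{thm:irrational}
Let $\alpha\in(0,1/10)$ be irrational and efficient. There is a graph $H$, which can be made bipartite by deleting two edges, such that
\[
p(n;H,H,d)=n^{-\alpha+o(1)}\qquad\text{for every } d\in(0,1/2].
\]
\end{theorem}

Thus the exponent can be irrational, and even transcendental. One might still hope for a finite procedure which identifies it. The next theorem rules this out. It contains Theorem~\ref{thm:irrational} as the case of a machine that never halts.

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,1/10)$ be irrational and efficient. There is an algorithm which converts a Turing machine $\sT$ into a graph $H$, bipartite after the deletion of two edges, such that the following holds for every $d\in(0,1/2]$.
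\begin{enumerate}[(i)]
\item If $\sT$ does not halt on the empty input, then $p(n;H,H,d)=n^{-\alpha+o(1)}$.
\item If $\sT$ halts on the empty input, then $p(n;H,H,d)=O(n^{-\beta})$ for some $\beta>\alpha$.
\end{enumerate}
In particular, it is undecidable whether a given graph $H$ satisfies $p(n;H,H,d)=n^{-\alpha+o(1)}$.
\end{theorem}

The theorem also holds for suitable rational $\alpha$ (Remark~\ref{rem:rational}). Two edges cannot be replaced by one: if $H$ is exactly one edge away from being bipartite, then the threshold is simply that for the appearance of $H$ in $G(n,p)$ (Observation~\ref{obs:one}). Finally, the same behaviour occurs at every density, with one of the two graphs held fixed.

\begin{theorem}\label{thm:alld}
For every $d\in(0,1)$ there are a graph $H^\star$ and a constant $\alpha_0>0$ such that, for every irrational efficient $\alpha\in(0,\alpha_0)$, the conclusions of Theorems~\ref{thm:irrational} and~\ref{thm:main} hold at density $d$ with $p(n;H,H^\star,d)$ in place of $p(n;H,H,d)$.
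\end{theorem}

Here is the idea. Given a perturbed complete bipartite graph, it is natural to colour the edges between the parts blue and the edges inside them red, and then to recolour a few edges in order to destroy the remaining monochromatic copies. Colourings of this sort were used for $K_4$ in~\cite{dt,pow}. In Section~\ref{sec:reduction} we design $H$ so that the blue edges inside a part have to form an induced matching, and so that this matching has to obey any finite list of local rules that we choose.

In Section~\ref{sec:matchings} we choose rules under which each edge of the matching forces further edges into it, so that a sequence of forced edges records the steps of a Turing machine. When $p=n^{-\alpha}$, each step multiplies the expected number of such sequences by a small positive or negative power of $n$. The machine computes $\alpha$ and selects the signs so that the powers cancel. For $p=n^{-\beta}$, the process then dies out if $\beta>\alpha$ and grows until it violates a rule if $\beta<\alpha$. Theorem~\ref{thm:alld} is proved in Section~\ref{sec:alld}.

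Several ingredients have a history. The function $v-\alpha e$, and extensions which barely change it, are central to the work of Shelah and Spencer~\cite{ss} on zero-one laws. Grids and computations were encoded in $G(n,n^{-\alpha})$ to disprove such laws for stronger logics; see~\cite{shelah,tysz}. Our cyclic gadgets are in the spirit of the balanced graphs of Ruci\'nski and Vince~\cite{rv}. Thresholds controlled by arbitrarily large finite witnesses also occur in graph bootstrap percolation~\cite{boot}, and undecidability results in dense extremal combinatorics can be found in~\cite{hn,ll}. The new task here is to make a single forbidden monochromatic graph enforce a computation.

\subsection{Notation}

We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$. A graph is \emph{non-empty} if $v(G)\ge1$, and $m(G)$ is the maximum of $e(S)/v(S)$ over non-empty $S\subseteq G$. Subgraphs and copies need not be induced. We write $G\sqcup G'$ for a disjoint union, and $NG$ for $N$ disjoint copies of $G$. The \emph{join} $G_1\vee\dots\vee G_k$ consists of disjoint copies of the $G_i$, called its \emph{parts}, together with all \emph{cross edges} between different parts. A matching $M$ is \emph{induced} if no edge outside $M$ joins two matched vertices.

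\section{Tools and useful results}\label{sec:tools}

Apart from Markov's inequality, we need only one probabilistic result.

\begin{theorem}[Krivelevich, Sudakov and Tetali~\cite{kst}]\label{thm:kst}
Let $k\ge2$ and $d>\frac{k-2}{k-1}$, let $W$ be a graph with at least one edge, and let $p=\omega(n^{-1/m(W)})$. If $G_n$ has $n$ vertices and density at least $d$, then w.h.p.\ $G_n\cup G(n,p)$ contains the join of $k$ copies of $W$.
\end{theorem}

Let $W_1,\dots,W_k$ be copies of $W$. The $N$-fold \emph{blow-up} of a colouring of $W_1\vee\dots\vee W_k$ is the colouring of $NW_1\vee\dots\vee NW_k$ in which each edge has the colour of its projection. We call $W$ \emph{$k$-forcing} for $(H_1,H_2)$ if every colouring of $W_1\vee\dots\vee W_k$ has a blow-up containing a red $H_1$ or a blue $H_2$.

\begin{lemma}\label{lem:forcing}
If $W$ has an edge and is $k$-forcing for $(H_1,H_2)$, then $p(n;H_1,H_2,d)=O(n^{-1/m(W)})$ for all $d>\frac{k-2}{k-1}$.
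\end{lemma}

\begin{proof}
Choose $N$ so that the $N$-fold blow-up suffices for every colouring, and let $N'$ be large. In a colouring of $N'W_1\vee\dots\vee N'W_k$, each choice of one copy of $W$ from every part displays one of boundedly many colourings of $W_1\vee\dots\vee W_k$. Apply Erd\H{o}s's theorem~\cite{erdos}, that dense $k$-partite $k$-uniform hypergraphs contain large complete ones, to the most frequent of these. We obtain an $N$-fold blow-up, so $N'W_1\vee\dots\vee N'W_k\to(H_1,H_2)$. Since $m(N'W)=m(W)$, Theorem~\ref{thm:kst} completes the proof.
\end{proof}

\begin{observation}\label{obs:one}
Suppose that $H$ is not bipartite, but becomes bipartite when some edge is deleted. Then $p(n;H,H,d)=n^{-1/m(H)}$ for all $d\in(0,1/2]$.
\end{observation}

\begin{proof}
If $p=o(n^{-1/m(H)})$, then $G(n,p)$ is w.h.p.\ $H$-free, so we may colour a balanced complete bipartite graph blue and all other edges red. Conversely, we claim that $W=H\sqcup K_3$, which has $m(W)=m(H)$, is $2$-forcing. A monochromatic triangle meeting both parts gives a monochromatic $H$ in a blow-up. If there is none, then, as $K_6\to(K_3,K_3)$, we may assume that $W_1$ contains a red triangle. Each vertex of $W_2$ sends at most one red edge to it. Hence the ends of each edge of $W_2$ have a common blue neighbour in $W_1$, and so $W_2$ is entirely red.
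\end{proof}

Our last tool records a computation in a form that can be written into a graph. A \emph{run} assigns to each \emph{step} $t=1,2,\dots$ a \emph{type} $\tau(t)\in[q]$ and \emph{parents} $\pi_1(t),\dots,\pi_a(t)\in\{0,\dots,t-1\}$. We require that $t-\pi_i(t)$ is always odd, and that $\pi_i(t)\ge1$ when $t\ge2$. Some types are designated \emph{heavy}, some \emph{active} and some \emph{final}. These classes may overlap, and a step inherits the designations of its type. A step which is not heavy is \emph{light}.

\begin{lemma}\label{lem:runs}
There are absolute constants $a$ and $q$, and a designation of the types, such that for every efficient $\theta\in(0,1)$ and every Turing machine $\sT$ there is a run $\cR(\theta,\sT)$ with the following properties.
\begin{enumerate}[(R1)]
\item For every $t$, the number $h(t)$ of heavy steps among the first $t$ satisfies $\theta t\le h(t)\le\theta t+12$.
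\item Some step is final if and only if $\sT$ halts.
\item For some $t_0\ge2$, the active steps are those with $t\ge t_0$. For fixed $\theta$, both $t_0$ and the first $t_0$ steps can be computed from $\sT$.
\item If $t$ is active, then each $\pi_i(t+1)$ is given by one of the formulas $t$ and $\pi_i(\pi_i(t))$. The choice of formulas and the type $\tau(t+1)$ are determined by $\tau(t),\tau(\pi_1(t)),\dots,\tau(\pi_a(t))$, in the same way for all $\theta$, $\sT$ and $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first describe a single multitape machine $\sU$ which outputs one bit in every step. It prepares its output in advance on alternating tapes, a standard device in real-time computation (compare~\cite{fmr}). Choose an integer-valued function $f$, computable in time polynomial in $\log t$, with $f(0)=0$ and $|f(t)-\theta t|\le1$. A program for $f$ and a description of $\sT$ are part of the input of $\sU$.

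The machine works in stages $j=j_0,j_0+1,\dots$, where stage $j$ consists of $2^j$ rounds of $2^j$ steps. A round which begins after $t$ steps is to output $f(t+2^j)-f(t)$ ones. This number is one of the seven integers $b$ with $|b-f(2^j)|\le3$, all of which lie in $[0,2^j]$ if $j_0$ is large. At the start of the stage, seven tracks of one tape hold the words
\[
\Bigl(\lfloor ub/2^j\rfloor-\lfloor (u-1)b/2^j\rfloor\Bigr)_{u=1}^{2^j},
\]
with their ends marked. A second tape lists the track to be used in each round. The machine sweeps back and forth over the first tape, outputting the chosen word or its reverse.

During the same stage, other heads write the data for stage $j+1$ on another pair of tapes and rewind them. This takes $2^jj^{O(1)}$ steps, which is less than $4^j$ if $j_0=j_0(\theta)$ is large. The data for stage $j_0$ are part of the input. Further heads simulate $\sT$, and if it halts then $\sU$ records this in its state and carries on.

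Within a round, the number of ones output so far is within $1$ of the linear interpolation of the values of $f$ at the two ends of the round. Hence after $t$ steps it is within $2$ of $\theta t$. We now use only every second cell of each tape and replace every step by two steps with the same output, a resting head moving out and back. Then every head moves in every step, and the error is at most $5$.

The run starts from blank two-way infinite tapes. Its first $t_0$ steps write the input and position the heads, again moving every head each time. Such a step $t$ is declared heavy if and only if $h(t-1)\le f(t)+5$. Then $h(t)-\theta t$ stays in $[0,7]$, and it stays in $[5,7]$ from the first light step onwards. We pad this phase until it includes a light step, which is possible as $\theta<1$. The later steps are those of $\sU$, and are heavy when the output is $1$. This gives (R1).

Step $t$ has two parents for each tape. If the head is at cell $c$ in step $t$, they are the most recent earlier steps $\ell(t)$ and $r(t)$ in which it was at $c-1$ and at $c+1$. If the cell has not been visited, we call the parent \emph{void} and set it equal to $t-1$. The parity condition holds because the heads always move. The type of a step records whether it is heavy, which parents are void, the symbols written, the directions moved, and the state of $\sU$ after the step. We use a dummy state for $t<t_0$. Types with a genuine state are active, and those whose state records the halting of $\sT$ are final. This gives (R2) and (R3).

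For (R4), consider a head which moves right in step $t$; the other case is symmetric. In step $t+1$ it reads the symbol written in step $r(t)$, or a blank if $r(t)$ is void. Also $\ell(t+1)=t$. Finally, $r(t+1)=r(r(t))$, unless $r(t)$ or $r(r(t))$ is void, in which case $r(t+1)$ is void and equals $t$.
\end{proof}

\section{The reduction to induced matchings}\label{sec:reduction}

\begin{definition}
A \emph{pattern} is a bipartite graph $F$ with at least one edge, a fixed bipartition into \emph{sides} $0$ and $1$, and a set of vertices called \emph{pins}. Let $M$ be an induced matching in a graph $\Gamma$. An \emph{occurrence} of $F$ is a copy of $F$ in $\Gamma$ which uses no edge of $M$ and whose pins are all matched. We say that $M$ \emph{avoids} a family $\cF$ if no member of $\cF$ occurs, and that $M$ is \emph{$\Delta$-sparse} if every vertex of $\Gamma$ has fewer than $\Delta$ matched neighbours.
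\end{definition}

\begin{proposition}\label{prop:reduction}
Let $\Delta\ge8$ be an integer, and let $\cF$ be a finite family of patterns which includes a connected pattern $J$ with no pins. Let $\mu$ be the maximum of $\Delta/2+2$ and the numbers $m(F)$ for $F\in\cF$. One can compute a graph $H$, bipartite after the deletion of two edges, with the following properties.
\begin{enumerate}[(i)]
\item If each of $\Gamma_1$ and $\Gamma_2$ has a $\Delta$-sparse induced matching avoiding $\cF$, then $\Gamma_1\vee\Gamma_2\not\to(H,H)$.
\item If no induced matching of a graph $W_0$ avoids $\cF$, then some graph $W$ with $m(W)\le\max\{\mu,m(W_0)\}$ is $2$-forcing for $(H,H)$.
\end{enumerate}
\end{proposition}

\subsection{The graph $H$}

A \emph{clamp} on an ordered triple $(x,y,z)$ of distinct vertices consists of two new sets $X$ and $Y$ of $\Delta$ vertices each, with all edges between $X$ and $Y\cup\{x,z\}$ and all edges between $Y$ and $y$. Suppose that $x_0$ and $x_1$ lie on sides $0$ and $1$, and that $z$ lies on side $i$. To \emph{clamp $z$ to $x_0,x_1$} means to add a clamp on $(x_i,x_{1-i},z)$. This preserves the bipartition.

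In any subgraph, $b$ vertices of $X$ and $c$ vertices of $Y$ meet at most $bc+2b+c\le(\Delta/2+2)(b+c)$ edges. Therefore
\begin{equation}\label{eq:clamp}
m(G')\le\max\{m(G),\ \Delta/2+2\}\quad\text{whenever $G'$ is obtained by adding clamps to $G$.}
\end{equation}

We use the following bipartite graphs, called \emph{beads}. Each has \emph{left pins} and \emph{right pins}.
\begin{itemize}
\item The \emph{short path} has two edges. Its middle vertex is a left pin and its ends are right pins.
\item The \emph{long path} has three edges. Its two middle vertices are left pins and its ends are right pins.
\item For $F\in\cF$, the \emph{$F$-bead} is obtained from $F$ by adding two new pins $y_0,y_1$, on sides $0$ and $1$, and clamping every vertex of $F$ to them. All pins on side $0$ are left pins, and all pins on side $1$ are right pins.
\end{itemize}
Take disjoint copies of the beads and number them cyclically $1,\dots,r$. Between beads $i$ and $i+1$ we add a \emph{junction}. It consists of a new copy of $J$, together with clamps attaching each right pin of bead $i$ and each left pin of bead $i+1$ to the ends of each edge of this copy. In the last junction only, we treat the right pins of bead $r$ as if their sides were reversed. The resulting connected graph is $H$. By~\eqref{eq:clamp}, $m(H)\le\mu$.

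Let $H^{(i)}$ be obtained from $H$ by deleting the edges of bead $i$ and those of its vertices which are not pins. Reverse the sides of the right pins of bead $i$, of beads $i+1,\dots,r$, and of junctions $i,\dots,r-1$. This gives a bipartition of $H^{(i)}$. In particular, deleting the two edges of the short path makes $H$ bipartite.

When vertices with sides are placed in a join of two graphs, we say that two of them \emph{agree} if they have the same side and the same part, or different sides and different parts. This is an equivalence relation with at most two classes. A copy of a bead is \emph{twisted} if its left pins lie in one class and its right pins in the other. Explicitly:
\begin{itemize}
\item a short path is twisted when it lies inside one part;
\item a long path is twisted when its first edge lies in one part and its last edge in the other;
\item an $F$-bead is twisted when all its pins lie in one part.
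\end{itemize}

\subsection{The 0-statement}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}(i)]
Inside the parts, colour the two matchings blue and all other edges red. Colour a cross edge red if both its ends are matched, and blue otherwise. We show that a monochromatic $H$ would contain a twisted bead, and that no twisted bead is monochromatic.

\emph{Blue.} Each vertex has at most one blue neighbour in its own part. Consider a blue clamp on $(x,y,z)$, with $x$ in $\Gamma_1$, say. At least two vertices of $X$ lie in $\Gamma_2$, so $Y\cup\{z\}$ lies in $\Gamma_1$, and therefore $y$ lies in $\Gamma_2$.

It follows that in a blue $H$ the pins attached to a junction all agree, with respect to the sides used by that junction. If no bead were twisted, then all pins of $H$ would agree, contradicting the reversal in the last junction. So some bead is twisted. It is not an $F$-bead, since its clamps put $y_0$ and $y_1$ in different parts. It is not the short path, since the blue edges inside a part form a matching. It is not the long path, since the middle edge would then be a cross edge with both ends matched.

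\emph{Red.} Red cross edges have both ends matched, and red edges inside a part do not. Consider a red clamp on $(x,y,z)$ in which $x$ and $y$ are matched, with $x$ in $\Gamma_1$. We claim that
\begin{enumerate}[(a)]
\item if $y$ lies in $\Gamma_2$, then $z$ lies in $\Gamma_1$ and is matched;
\item if $y$ lies in $\Gamma_1$, then $z$ lies in $\Gamma_1$.
\end{enumerate}
For (a), suppose that some $u\in X$ is unmatched. Then $u$ lies in $\Gamma_1$, and so does $Y$. The vertices of $Y$ send red cross edges to $y$, so they are matched, contradicting $\Delta$-sparseness at $u$. Hence $X$ consists of matched vertices, and lies in $\Gamma_2$. By sparseness again, $z$ lies in $\Gamma_1$, and it is matched since it has a red cross edge. For (b), suppose that some $u\in X$ lies in $\Gamma_2$. Then $u$ is matched, and a vertex of $Y$ has matched red neighbours in both parts, which is impossible. So $X$ lies in $\Gamma_1$. Its vertices are red neighbours of $x$, so they are unmatched, and thus $z$ lies in $\Gamma_1$.

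Now take a red $H$. As $J$ occurs in neither part, the copy of $J$ in each junction uses a cross edge. By (a), all pins attached to the junction are matched, and they agree with respect to its sides. As before, some bead is twisted. A twisted path would have a red edge joining two matched vertices inside a part. In a twisted $F$-bead, (b) puts all of $F$ in one part, where it is an occurrence. Both are impossible.
\end{proof}

\subsection{The 1-statement}

\begin{lemma}\label{lem:embed}
Suppose that a colouring of a join $W_1\vee W_2$ contains a twisted bead in colour $c$. Suppose also that there is a cross edge $g_1g_2$ of colour $c$ such that each pin of the bead is joined in colour $c$ to whichever of $g_1,g_2$ lies in the other part. Then some blow-up contains $H$ in colour $c$.
\end{lemma}

\begin{proof}
Say that the bead is bead $i$, and place it in the first copies of $W_1$ and $W_2$. Since it is twisted, its pins are divided between the parts according to the above bipartition of $H^{(i)}$. Place the remaining vertices of $H$ on distinct further copies of $g_1$ and $g_2$, according to the same bipartition. Every edge outside the bead has at most one end in the bead, so it receives colour $c$.
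\end{proof}

In particular, taking one of the $g_i$ on the path, we obtain the following.

\begin{fact}\label{fact:fan}
If a two-edge path of colour $c$ in one part is completely joined in colour $c$ to a vertex of another part, then some blow-up contains $H$ in colour $c$.
\end{fact}

Let $W_0$ be as in Proposition~\ref{prop:reduction}(ii). Form $W'$ from $W_0\sqcup H$ by adding a clamp on $(x,y,z)$ for every ordered pair $(x,y)$ of adjacent vertices of $H$ and every vertex $z$ of $W_0$. By~\eqref{eq:clamp}, $m(W')\le\max\{\mu,m(W_0)\}$.

\begin{lemma}\label{lem:twoparts}
If a colouring of $W'_1\vee W'_2$ contains no blue twisted path, short or long, then some blow-up contains a red $H$.
\end{lemma}

\begin{proof}
The blue edges inside $W_i'$ form a matching $M_i$, and every cross edge with both ends matched is red. We may assume that $M_i$ has an edge in the copy of $H$ in $W_i'$, since otherwise that copy is red. By Lemma~\ref{lem:embed}, applied with matched vertices $g_1$ and $g_2$, it is enough to find a red twisted bead whose pins are matched.

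If neither $M_1$ nor $M_2$ is induced, then each part has a red edge with both ends matched, and these two edges extend to a suitable long path. So suppose that $M_1$ is induced. Its edges inside $W_0$ form an induced matching of $W_0$. Hence $W_0$ contains a red copy of some $F\in\cF$ with matched pins. Let $y_0y_1$ be an edge of $M_1$ in the copy of $H$. Each new vertex of a clamp on this edge is adjacent to $y_0$ or $y_1$, and is therefore unmatched. So these clamps are red, and they complete our copy of $F$ to a red $F$-bead inside $W_1'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}(ii)]
Let $W:=W'\sqcup K_{13}$, and note that $m(K_{13})=6\le\mu$. Suppose that some colouring of $W_1\vee W_2$ has no blow-up containing a monochromatic $H$. Fix a vertex of $W_2$. By the symmetry between the colours, we may assume that it has a set $R_1$ of seven blue neighbours in the clique of $W_1$. By Fact~\ref{fact:fan}, the blue edges in $R_1$ form a matching, so any three vertices of $R_1$ span a red two-edge path. By the same fact, each vertex of $W_2$ has at most two red neighbours in $R_1$.

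Thus at most $26$ red edges join $R_1$ to the clique of $W_2$, and some vertex of $R_1$ has a set $R_2$ of seven blue neighbours in that clique. As before, each vertex of $W_1$ has at most two red neighbours in $R_2$. Consequently, any three vertices of one part have a common blue neighbour in the other.

By Fact~\ref{fact:fan}, there is no blue twisted short path. Suppose that there is a blue twisted long path. Choose $g_1\in V(W_1)$ joined in blue to its two vertices in $W_2$. Then choose $g_2\in V(W_2)$ joined in blue to $g_1$ and to its two vertices in $W_1$. Lemma~\ref{lem:embed} gives a blue $H$ in a blow-up. So there is no such path either, and Lemma~\ref{lem:twoparts} gives a contradiction.
\end{proof}

\section{The threshold for induced matchings}\label{sec:matchings}

Fix an irrational efficient $\alpha\in(0,1/10)$. Put $\Delta:=\lfloor1/\alpha\rfloor+2$, so that
\begin{equation}\label{eq:Delta}
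\Delta\alpha>1+\alpha\qquad\text{and}\qquad\Delta/2+2<1/\alpha.
\end{equation}
For a graph $S$, let $\delta(S):=v(S)-\alpha e(S)$. Note that $\delta(S\cup S')+\delta(S\cap S')=\delta(S)+\delta(S')$.

\subsection{Gadgets and patterns}

Let $v>10\Delta$ be even, and let $e$ be an integer with $|v-\alpha e|<\alpha$. Put $o_i:=\lfloor(i+1)e/v\rfloor-\lfloor ie/v\rfloor$, so that $4\le o_i\le\Delta$. The \emph{ring} with these parameters has vertex set $\mathbb{Z}_v$, and vertex $i$ \emph{owns} edges to
\[
i-1,\ i-3,\ \dots,\ i-(2o_i-1).
\]
The ring is connected and bipartite, and it has $e$ edges and maximum degree at most $2\Delta$.

To \emph{redirect} a vertex is to replace the last edge on its list by an edge, which it still owns, to some other vertex. That vertex may belong to the ring or be a new vertex, called a \emph{root}. A \emph{gadget} $B$ is a simple graph obtained from a ring by redirecting some vertices, possibly none. The vertices of the ring are the \emph{inner} vertices of $B$, and the \emph{excess} of $B$ is $\eps(B):=v-\alpha e$. For any graph $S$, put
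\[
\delta_B(S):=|\{\text{inner vertices of $B$ lying in $S$}\}|-\alpha\,|E(B)\cap E(S)|.
\]
If $S$ contains the roots of $B$, then $\delta(S\cup B)=\delta(S)+\eps(B)-\delta_B(S)$. We say that $S$ \emph{cuts} $B$ if it contains an inner vertex of $B$ but does not contain $B$.

\begin{lemma}\label{lem:cut}
If $S$ cuts $B$, then $\delta_B(S)\ge\alpha-|\eps(B)|$.
\end{lemma}

\begin{proof}
Let $I$ be the set of inner vertices in $S$. If $I=\mathbb{Z}_v$, then $S$ misses an edge and $\delta_B(S)\ge\eps(B)+\alpha$. Otherwise $I$ is a union of $j\ge1$ maximal cyclic intervals, and its vertices own at most $|I|e/v+j$ edges. Edges of lengths $1$, $3$ and $5$ are never replaced. The first vertex of each interval owns an edge of length $1$ leaving $I$. Since $3$ and $5$ generate $\mathbb{Z}_v$, some vertex of $I$ also owns an edge of length $3$ or $5$ leaving $I$. So $S$ contains at most $|I|e/v-1$ edges of $B$, and $\delta_B(S)\ge\alpha+\eps(B)|I|/v$.
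\end{proof}

Let $a$ and $q$ be as in Lemma~\ref{lem:runs}, and put $L:=3\Delta(q+1)$. From now on all rings have $v>2^{a+4}L$. As $\alpha$ is irrational, their excesses are dense in $(-\alpha,\alpha)$. We choose the following objects, in this order.
\begin{itemize}
\item The \emph{seed} $J$ is a ring whose excess $\gamma$ satisfies $0<\gamma<\alpha/(\Delta+a+10)$.
\item The \emph{alarm} $A$ is a gadget with excess in $[-2\gamma,-\gamma)$, in which every even vertex is redirected to a single root.
\item The \emph{light ring} and the \emph{heavy ring} have excesses $\eps_+>0$ and $-\eps_-<0$ respectively, where $12(\eps_++\eps_-)<\gamma/v(J)$.
\end{itemize}
The number $\theta:=\eps_+/(\eps_++\eps_-)$ is a rational function of $\alpha$ with integer coefficients, so it is efficient.

We turn a run $\cR(\theta,\sT)$ into a graph. Start with a vertex $x_0$, the \emph{base}. For $t=1,2,\dots$, take a new light or heavy ring, according to the type of step $t$. Its vertex $0$ is called the \emph{tip} and is denoted by $x_t$. Redirect
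\begin{itemize}
\item $3\Delta\tau(t)$ odd vertices, not already adjacent to the tip, to the tip;
\item $2^iL$ non-zero even vertices to $x_{\pi_i(t)}$, for each $i\in[a]$;
\item all remaining non-zero even vertices to $x_{t-1}$.
\end{itemize}
The disjoint sets of vertices used here are fixed in advance for each type. The resulting gadget is the \emph{block} $B_t$, and $D_t:=B_1\cup\dots\cup B_t$ is a \emph{diagram}. Since $t-\pi_i(t)$ is odd, diagrams are bipartite, with $x_t$ on side $t\bmod2$. By (R1),
\begin{equation}\label{eq:window}
-\frac{\gamma}{v(J)}<\sum_{s=1}^t\eps(B_s)=(\eps_++\eps_-)\bigl(\theta t-h(t)\bigr)\le0\qquad\text{for all }t\ge0.
\end{equation}

\begin{fact}\label{fact:decode}
Within the seed, the alarm or a block, inner vertices have degree less than $L$ and roots have degree greater than $L$. If two blocks, possibly of different runs, are isomorphic, then their steps have the same type, and every isomorphism respects the roles $x_t,x_{t-1},x_{\pi_1(t)},\dots,x_{\pi_a(t)}$.
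\end{fact}

\begin{proof}
The first statement is immediate, and it identifies the roots. A block is connected and bipartite, and its tip is the only vertex on the side opposite the roots which has no root as a neighbour. The degree of the tip lies between $3\Delta\tau(t)$ and $3\Delta\tau(t)+2\Delta$, which determines $\tau(t)$. The root of largest degree is $x_{t-1}$. Any other root $x_s$ has degree $L\sum_{i:\pi_i(t)=s}2^i$, which determines the indices $i$ belonging to it.
\end{proof}

A \emph{punctured block} $B_t^-$ is obtained from $B_t$ by deleting one edge at the tip. Its pins are its roots and the two ends of the deleted edge. Given $\sT$, let $\cF_{\sT}$ consist of the following patterns, with every possible choice of deleted edges.
\begin{enumerate}[(P1)]
\item The seed, with no pins, and the alarm, with its root as the only pin.
\item The graphs $B_1^-\cup\dots\cup B_t^-\cup B_{t+1}$ of the run $\cR(\theta,\sT)$, for $0\le t<t_0$.
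\item For each active step $t$ of each run $\cR(\theta,\sT')$, the union of $B_{t+1}$ and one punctured block $B_s^-$ for each $s\in\{t,\pi_1(t),\dots,\pi_a(t)\}$.
\item For each final step $t$ of each run $\cR(\theta,\sT')$, the graph $B_t^-$.
\end{enumerate}
In (P2) and (P3), the pins are those of the punctured blocks together with the roots of $B_{t+1}$. In (P3) and (P4), $\sT'$ ranges over all Turing machines. These patterns have bounded size, so up to isomorphism they form a finite list which does not depend on $\sT$. By (R3), the finite family $\cF_{\sT}$ can therefore be computed from $\sT$.

\begin{lemma}\label{lem:sparsepatterns}
Every $F\in\cF_{\sT}$ satisfies $m(F)<1/\alpha$.
\end{lemma}

\begin{proof}
Let $S\subseteq F$ be non-empty. If $F=J$, then $\delta(S)\ge\gamma$ by Lemma~\ref{lem:cut}. Otherwise $\delta(S)$ is the sum of the terms $\delta_B(S)$ over the gadgets used in $F$, plus a term $1$ for each vertex of $S$ which is inner in none of them. Every gadget cut by $S$ contributes at least $\alpha-2\gamma$. At most one gadget is contained in $S$. If there is one, it contributes at least $-2\gamma$, and any of its roots gives another term of size at least $\alpha-2\gamma$. Hence $\delta(S)>0$.
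\end{proof}

A \emph{chain} is a sequence $Z_1,\dots,Z_j$ of gadgets with disjoint sets of inner vertices such that each $Z_{i+1}$ has a root which is an inner vertex of $Z_i$, each $|\eps(Z_i)|\le2\gamma$, and each sum of consecutive excesses is at least $-3\gamma$.

\begin{lemma}\label{lem:chain}
If a graph $S$ contains an inner vertex of some gadget of a chain, but does not contain $Z_1$, then $\sum_i\delta_{Z_i}(S)\ge\alpha-5\gamma$.
\end{lemma}

\begin{proof}
Each maximal interval of gadgets contained in $S$ is immediately preceded by a gadget which $S$ cuts. In particular, some gadget is cut. By Lemma~\ref{lem:cut}, each cut gadget and the interval following it, if there is one, together contribute at least $(\alpha-2\gamma)-3\gamma$. All other gadgets contribute $0$.
\end{proof}

\subsection{The 0-statement}

\begin{proposition}\label{prop:zero}
Suppose that $\sT$ does not halt, and let $\beta>\alpha$. There is a constant $K$ with the following property. If every subgraph $S$ of $\Gamma$ with at most $K$ vertices satisfies $v(S)\ge\beta e(S)$, then $\Gamma$ has a $\Delta$-sparse induced matching avoiding $\cF_{\sT}$.
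\end{proposition}

\begin{proof}
For each subgraph of $\Gamma$ isomorphic to the seed, select one of its edges. For each subgraph isomorphic to a block, select one of its edges at the tip. A \emph{history} is a sequence $Z_0,Z_1,\dots,Z_j$ of gadgets in $\Gamma$, with $j\ge0$ and with disjoint sets of inner vertices, of the following form. The gadget $Z_0$ is a copy of the seed. The rest of the sequence is a concatenation of copies of diagrams of $\cR(\theta,\sT)$, each listed block by block. The base of each diagram is an end of the edge selected for the gadget just before it.

We identify a history with the union of its gadgets. We call the gadgets of histories \emph{pieces}, and say that $Z_i$ has \emph{depth} $i$. Let $M$ be the set of edges selected for pieces, and call their ends \emph{matched}.

Every non-empty initial segment of a history is a history. By~\eqref{eq:window}, every history $D$ has $\delta(D)\le\gamma$. If $v(D)\le K$, then also $\delta(D)\ge(\beta-\alpha)e(D)$. Pieces have bounded size, so for large $K$ induction on the length shows that every history has at most $\gamma/(\beta-\alpha)$ edges. All subgraphs of $\Gamma$ considered below therefore have size bounded independently of $K$, and we may assume that they have $\delta\ge0$. In particular, histories are chains, and a union of $j$ histories has $\delta\le j\gamma$.

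\begin{claim}\label{cl:pieces}
Two pieces with a common inner vertex are equal and have the same depth.
\end{claim}

\begin{proof}
Let $S$ be a non-empty subgraph of a history, and apply Lemma~\ref{lem:chain} to the pieces after the longest initial segment contained in $S$. We see that either $S$ is an initial segment or $\delta(S)\ge\alpha-5\gamma>2\gamma$. Two histories $D$ and $D'$ satisfy $\delta(D\cap D')\le2\gamma$, so their intersection is empty or is an initial segment of both. Within it, the initial segments of either history are exactly the subgraphs with $\delta\le2\gamma$. So the two histories divide it into the same pieces in the same order.
\end{proof}

Thus $M$ is a matching, and each piece has exactly two matched inner vertices. The roots of a piece are matched inner vertices of pieces of smaller depth.

\begin{claim}\label{cl:induced}
The matching $M$ is induced and $\Delta$-sparse.
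\end{claim}

\begin{proof}
An edge of $\Gamma$ between a vertex of a history $D$ and a vertex of a history $D'$ lies in $D\cup D'$, since $2\gamma-\alpha<0$. Hence it lies in a piece. Within a piece, the neighbours of the roots are the non-zero even vertices, which are unmatched. So the only edge of a piece with both ends matched is the selected one, and $M$ is induced.

An unmatched vertex of a history is not a root of any piece. Its edges to matched vertices therefore lie in its own piece, and there are at most three of them. If a vertex outside all histories had $\Delta$ matched neighbours, then together with histories containing them it would give a graph with $\delta\le\Delta\gamma+1-\Delta\alpha<0$, by~\eqref{eq:Delta}.
\end{proof}

The next claim says that the patterns cannot misread a history.

\begin{claim}\label{cl:read}
In any occurrence of a punctured block $B^-$, the missing edge belongs to $M$, and the resulting copy of $B$ is a piece.
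\end{claim}

\begin{proof}
Identify $B^-$ with its occurrence and write $B=B^-+f$, where we do not yet know that $f$ is an edge of $\Gamma$. Let $U$ be a union of at most $a+3$ histories containing the pins. If $B^-\not\subseteq U$, then $U+f$ cuts $B$, and so
\[
\delta(U\cup B^-)=\delta(U)+\eps(B)-\delta_B(U+f)\le(a+5)\gamma-\alpha<0.
\]
Hence every edge of $B^-$ lies in a piece. Among the pieces containing an edge of $B^-$, let $Z$ have the greatest depth. Every edge of $B^-$ at an inner vertex of $Z$ belongs to $Z$, because any other piece containing that vertex is deeper. By the degree bounds in Fact~\ref{fact:decode}, no root of $B$ is an inner vertex of $Z$.

Let $I$ be the set of vertices which are inner in both $B$ and $Z$. The edges of $B^-$ lying in $Z$ are exactly those meeting $I$, so $I\neq\emptyset$. Separating these edges from the rest, and allowing for $f$, gives
\[
\eps(B)\ge\delta_B(B-I)+\delta_Z(B^-)-\alpha.
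\]
Now $B^-$ cuts $Z$, since it has no edge of $M$. If $B$ had an inner vertex outside $I$, then $B-I$ would cut $B$, and Lemma~\ref{lem:cut} would give $\eps(B)\ge\alpha-2\gamma$, which is false. So all inner vertices of $B$ are inner in $Z$. As the ends of $f$ are matched, $f$ is the edge selected for $Z$. Thus $B\subseteq Z$ and $\delta_Z(B)=\eps(B)<\alpha-\gamma$. By Lemma~\ref{lem:cut}, $B$ does not cut $Z$, so $B=Z$.
\end{proof}

\begin{claim}\label{cl:fresh}
Let $D$ be a history, and let $B\subseteq\Gamma$ be a copy of a block or of the alarm. Suppose that the roots of $B$ lie in $D$, and that one of them is an inner vertex of the last piece of $D$. Then no inner vertex of $B$ lies in $D$.
\end{claim}

\begin{proof}
That root has degree less than $L$ in $D$ and greater than $L$ in $B$, so $B\not\subseteq D$. If $D$ cut $B$, then we would have $\delta(D\cup B)\le\gamma+2\gamma-(\alpha-2\gamma)<0$.
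\end{proof}

It remains to check that no pattern occurs. Note that every matched vertex is an end of the edge selected for the last piece of some history.

(P1) Every copy of the seed is a piece, so it contains an edge of $M$. If the alarm occurs, take a history $D$ whose last piece has the root of the alarm as an inner vertex. By Claim~\ref{cl:fresh}, $\delta(D\cup A)=\delta(D)+\eps(A)<0$, which is impossible.

(P2) By Claim~\ref{cl:read}, an occurrence extends to a copy of $D_{t+1}$ in $\Gamma$ with a matched base. Take a history whose last piece has the base as an inner vertex. By Claim~\ref{cl:fresh}, we can append the blocks to this history one at a time. So the copy of $B_{t+1}$ is a piece and contains an edge of $M$, a contradiction.

(P3) Suppose that the pattern comes from step $t$ of a run whose data we mark with primes. By Claim~\ref{cl:read}, the image of $B'_t$ is a piece. Take a history $D$ ending in this piece, and identify its last diagram with $D_s$. By Fact~\ref{fact:decode}, $\tau'(t)=\tau(s)$, so $s$ is active. The same fact shows that $x'_t$ is mapped to $x_s$ and each $x'_{\pi'_i(t)}$ to $x_{\pi_i(s)}$.

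By Claims~\ref{cl:read} and~\ref{cl:pieces}, the image of $B'_{\pi'_i(t)}$ is then the block $B_{\pi_i(s)}$ of this diagram. So these two blocks also have the same type, and $x'_{\pi'_i(\pi'_i(t))}$ is mapped to $x_{\pi_i(\pi_i(s))}$. By (R4), the image of $B'_{t+1}$ is a copy of $B_{s+1}$ with every root in its correct place. By Claim~\ref{cl:fresh}, it extends $D$ to a history. Hence it contains an edge of $M$, a contradiction.

(P4) By Claim~\ref{cl:read} and Fact~\ref{fact:decode}, an occurrence would give a final step in $\cR(\theta,\sT)$. This contradicts (R2).
\end{proof}

\subsection{The 1-statement}

\begin{proposition}\label{prop:one}
For every $\beta\in(0,\alpha)$ there is a graph $W_0$ with $m(W_0)<1/\beta$ in which no induced matching avoids $\cF_{\sT}$. If $\sT$ halts, then there is such a graph with $m(W_0)<1/\alpha$.
\end{proposition}

\begin{proof}
For the first statement, fix $t>3\gamma/(\alpha-\beta)$. A \emph{branch} is a copy of the diagram $D_t$ of $\cR(\theta,\sT)$, followed by an alarm rooted at $x_t$. Let $W_0$ consist of the seed and one branch based at each of its vertices, the branches being otherwise disjoint.

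Suppose that an induced matching $M$ of $W_0$ avoids $\cF_{\sT}$. It contains an edge of the seed. Consider the branch based at an end of this edge. We show by induction that each block $B_s$ of the branch contains exactly one edge of $M$, and that this edge is at the tip. The roots of $B_s$ are matched by edges outside $B_s$, so the non-zero even vertices of $B_s$ are unmatched. Every edge of $B_s$ has an even inner end, so an edge of $M$ in $B_s$ must be at the tip. If there were no such edge, then a pattern from (P2) or (P3) would occur. This completes the induction. In the same way, all even vertices of the alarm are unmatched. So the alarm occurs, a contradiction.

Next let $S\subseteq W_0$ be non-empty. We divide $v(S)-\beta e(S)$ into contributions from the seed and the branches, counting each base with the seed. By~\eqref{eq:window}, each branch is a chain. A branch contained in $S$ contributes at least $-3\gamma+(\alpha-\beta)t>0$. Any other branch contributes at least as much as it does to $\delta(S)$. This is more than $-\gamma/v(J)$, by~\eqref{eq:window} for its longest initial segment contained in $S$ and Lemma~\ref{lem:chain} for the remainder. If $S$ meets the seed, then the seed contributes at least $\gamma$, and the total is positive. If not, then $S$ contains the first block of no branch, and the total is positive by Lemma~\ref{lem:chain}. Hence $m(W_0)<1/\beta$.

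If $\sT$ halts, let $t$ be a final step and omit the alarms. The same induction produces an occurrence of a pattern from (P4). Now~\eqref{eq:window} also applies to a whole branch, so every branch contributes more than $-\gamma/v(J)$ to $\delta(S)$. As before, $\delta(S)>0$ for every non-empty $S$, and so $m(W_0)<1/\alpha$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:irrational} and~\ref{thm:main}]
Given $\sT$, let $H$ be the graph obtained from $\cF_{\sT}$ and $\Delta$ in Proposition~\ref{prop:reduction}. By~\eqref{eq:Delta} and Lemma~\ref{lem:sparsepatterns}, we have $\mu<1/\alpha$.

Suppose that $\sT$ does not halt, and let $\beta>\alpha$. By Markov's inequality, w.h.p.\ $G(n,n^{-\beta})$ has no subgraph $S$ with $v(S)\le K$ and $v(S)<\beta e(S)$. Let $G_n$ be the balanced complete bipartite graph, which has density at least $1/2$. Proposition~\ref{prop:zero} applies to the random graph inside each part. By Proposition~\ref{prop:reduction}(i), the 0-statement holds at $n^{-\beta}$.

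If $0<\beta<\alpha$, then Propositions~\ref{prop:one} and~\ref{prop:reduction}(ii) give a $2$-forcing graph $W$ with $m(W)<1/\beta$. By Lemma~\ref{lem:forcing}, the 1-statement holds at $n^{-\beta}$. If $\sT$ halts, then we can take $m(W)<1/\alpha$, and the same lemma gives Theorem~\ref{thm:main}(ii).
\end{proof}

\begin{remark}\label{rem:rational}
Irrationality was used only to choose four rings. Suppose that $\alpha\in(1/20,1/10)$ is rational, with a sufficiently large denominator $b$ in lowest terms. Then there are arbitrarily large rings with each of the excesses $2/b$, $-4/b$ and $0$. Use the first for the seed, the second for the alarm and the third for all blocks, and put $\theta=1/2$. The inequalities in~\eqref{eq:window} still hold, so Theorem~\ref{thm:main} is also true for these $\alpha$.
\end{remark}

\section{The threshold at general densities}\label{sec:alld}

We keep the graph $H$ and choose the second graph so that the problem reduces to one pair of parts.

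\begin{proof}[Proof of Theorem~\ref{thm:alld}]
Let $k\ge2$ satisfy $\frac{k-2}{k-1}<d\le\frac{k-1}{k}$. Build a graph $Q$ in the same way as $H$, but using only the two paths as beads, a single edge in place of $J$, and clamps with $|X|=|Y|=3$. Lemma~\ref{lem:embed} and the blue half of the proof of Proposition~\ref{prop:reduction}(i) apply to $Q$ without change.

Take a complete $k$-partite graph with classes $C_1,\dots,C_k$ of size $k+1$. For each pair $i<j$, add a copy $Q_{ij}$ of $Q$ and join it completely to every $C_\ell$ with $\ell\notin\{i,j\}$. This is $H^\star$. Choose $N$ with $K_N\to(K_{4k^2+1},H^\star)$, and put $\alpha_0:=1/N$, which is less than $1/10$. Given $\alpha<\alpha_0$ and $\sT$, let $H$ be the graph from the proof of Theorem~\ref{thm:main}.

\emph{The 0-statement.} Suppose that $\sT$ does not halt, let $\beta>\alpha$, and let $G_n$ be the balanced complete $k$-partite graph. By Proposition~\ref{prop:zero}, w.h.p.\ the graphs $\Gamma_1,\dots,\Gamma_k$ induced by $G(n,n^{-\beta})$ on the parts all have $\Delta$-sparse induced matchings avoiding $\cF_{\sT}$. Colour these matchings blue and the other edges inside the parts red. Colour a cross edge red if it joins a matched vertex of $\Gamma_1$ to a matched vertex of $\Gamma_2$, and blue otherwise.

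Since $H$ is connected and contains $J$, a red $H$ would lie in $\Gamma_1\vee\Gamma_2$, which we have already excluded. In a blue $H^\star$, assign to each class $C_\ell$ a part containing two of its vertices. No vertex of that part is joined in blue to both of them. So different classes are assigned different parts, and if $C_i$ and $C_j$ are assigned $\Gamma_1$ and $\Gamma_2$, then $Q_{ij}$ lies in $\Gamma_1\vee\Gamma_2$. But this graph contains no blue $Q$.

\emph{The 1-statement.} Take $W_0$ from Proposition~\ref{prop:one}, form $W'$ as in Section~\ref{sec:reduction}, and let $W:=W'\sqcup K_N$. Since $m(K_N)<1/\alpha$, by Lemma~\ref{lem:forcing} it suffices to show that $W$ is $k$-forcing for $(H,H^\star)$. Suppose that some colouring of $W_1\vee\dots\vee W_k$ shows otherwise.

Each $W_i$ contains a red clique of order $4k^2+1$. By Fact~\ref{fact:fan}, a vertex outside $W_i$ has at most two red neighbours in this clique. Hence any $2k^2$ vertices outside $W_i$ have a common blue neighbour in $W_i$. By Lemma~\ref{lem:twoparts}, each $W_i\vee W_j$ contains a blue twisted path. Fix one for each pair; together they have at most $2k^2-2k$ vertices. We can thus choose vertices $g_i\in V(W_i)$ in turn, each joined in blue to the earlier ones and to all vertices of the fixed paths outside $W_i$.

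In a large blow-up, place $C_\ell$ on copies of $g_\ell$. Embed the graphs $Q_{ij}$ disjointly as in Lemma~\ref{lem:embed}, each using a copy of its twisted path and copies of $g_i$ and $g_j$. This gives a blue $H^\star$, a contradiction.
\end{proof}

\section{Concluding remarks}

Our results exclude a general formula for perturbed edge-Ramsey thresholds of the kind found in Theorem~\ref{thm:kk} and in~\cite{cfh}. They do not exclude such formulas for restricted classes of graphs, nor a description of the exponent as a limit. Two questions seem to us the natural replacements for the general problem. Whenever some random edges are needed, is $p(n;H_1,H_2,d)$ of the form $n^{-\alpha+o(1)}$? If so, can $\alpha$ be approximated to any given accuracy by an algorithm? Theorem~\ref{thm:main} does not settle the second question, since we have no computable lower bound on the gap $\beta-\alpha$.

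We have located our thresholds only up to a factor $n^{o(1)}$, because both halves of the proof use subgraphs of bounded size. It is plausible that they are exactly $n^{-\alpha}$; proving this would seem to require following histories of length about $\log n$. Finally, for $d>1/2$ our examples are asymmetric, and we do not know whether irrational exponents occur for $H_1=H_2$ in that range.

\end{document}
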